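\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}{Remark}
\newcommand{\rr}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\eps}{\epsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\BB}{\mathsf B}
\newcommand{\bbar}{\overline}

\begin{document}
\title[Low energy resolvent on QFB manifolds]{Low energy resolvent for the Hodge Laplacian on quasi-fibred boundary manifolds: Application to the Riesz transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the resolvent of the Hodge Laplacian near zero energy on quasi-fibred boundary manifolds of any depth, under a Witt condition and with no assumption on the nonzero spectrum of the links. We identify its leading terms and the critical exponent for its uniform $L^p$ bounds, and we prove that the same exponent is critical for the Riesz transform on forms. In particular, the Riesz transform on forms of the Hilbert scheme of points in $\mathbb C^2$ is bounded on $L^p$ for all $1<p<\infty$. An example shows that the Witt condition cannot be dropped.
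\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be an $n$-dimensional \emph{quasi-fibred boundary} (QFB) manifold. Thus $M$ is the interior of a compact manifold with corners whose boundary hypersurfaces are fibre bundles $H_i\to\bbar S_i$, and near $H_i$ the metric is asymptotic to
\[dr^2+r^2h_i+\kappa_y .\]
Here $h_i$ is a metric with iterated conic singularities on the \emph{link} $S_i$, and each \emph{fibre} $(Z_{i,y},\kappa_y)$, $y\in\bbar S_i$, is closed or is QFB of lower depth; see Section \ref{s:qfb}. Asymptotically conic manifolds are those whose fibres are all points. The class also contains fibred boundary manifolds, QALE manifolds, and the quasi-asymptotically conic manifolds of \cite{DM,CDR} with exact metrics.

On forms of all degrees, put $D=d+\delta$, $\Delta=D^2$ and $\RR(k)=(\Delta+k^2)^{-1}$, and let $\Pi$ be the orthogonal projector on $\ker_{L^2}\Delta$. In the asymptotically conic case, Guillarmou and Sher \cite{GS} described $\RR(k)$ as $k\to0$, provided that $0$ is neither a resonance nor an indicial root, and they deduced the $L^p$ range of the Riesz transform. We treat both questions in arbitrary depth. The main difficulty is that low energy states now live on several cones of different dimensions. Indeed, the $L^2$ harmonic forms of the fibres form a flat bundle $E_i$ over $S_i$, and each cone $C_i=(0,\infty)\times S_i$, of dimension $m_i$, contributes the resolvent $\RR_i(k)$ of its Laplacian on $E_i$-valued forms.

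Our one hypothesis is the \emph{Witt condition}: for the links of $M$ and of its fibres, the $L^2$ cohomology satisfies
\begin{equation}\label{witt}
H^{(m_i-1)/2}(S_i;E_i)=0\quad\text{whenever $m_i$ is odd.}
\end{equation}
It is void if all the $m_i$ are even. Write $\HH^p(Z)$ for the space of closed and coclosed $L^p$ forms on $Z$, let $p'=p/(p-1)$, and set
\[
p_*=p_*(M):=\sup\{p\in[2,\infty):\ \HH^p(Z)\subset L^{p'}(Z)\text{ for $Z=M$ and for every fibre $Z$}\}.
\]
Let $\rho\ge1$ be the radial function of $M$, and let $J_i$ be the map that regards an $E_i$-valued form on $C_i$ as a form on a collar of $H_i$. We write $\|\cdot\|_p$ both for the $L^p$ norm and for the operator norm on $L^p$.

\begin{theorem}\label{t:res}
Let $M$ be a Witt QFB manifold and let $p_*'<p<p_*$. Then $\Pi$ has finite rank, and the operators $k^2\RR(k)$, $kD\RR(k)$ and $d\delta\RR(k)$ are bounded on $L^p$ uniformly in $k>0$. There is $\eps>0$ such that
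\[\|1_{\rho\le s}\,(k^2\RR(k)-\Pi)\|_p\le C(ks)^\eps,\qquad s\ge1,\]
and for every $A<\infty$,
\begin{equation}\label{leading}
\Big\|1_{k\rho\le A}\Big(\RR(k)-k^{-2}\Pi-\sum_iJ_i\RR_i(k)J_i^*\Big)\Big\|_p=o(k^{-2})\quad\text{as }k\to0 .
\end{equation}
For $p\in(1,\infty)$ outside $[p_*',p_*]$, the operators $k^2\RR(k)$ are not uniformly bounded on $L^p$.
\end{theorem}

\begin{remark}
The analysis of \cite{GS}, which builds on Guillarmou--Hassell \cite{GH}, was extended to depth one by Grieser--Talebi--Vertman \cite{GTV} and Kottke--Rochon \cite{KR0}. The closest earlier result in higher depth is due to Kottke and Rochon \cite{KR1}. They describe the low energy resolvent in a pseudodifferential calculus, under stronger cohomological conditions and for metrics whose links are small enough to remove certain indicial roots. Where they apply, these works give finer information on the kernel: Theorem \ref{t:res} gives leading terms and not a full expansion. On the other hand, it needs no spectral gap, and its range of $p$ is optimal up to the endpoints.
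\end{remark}

\textbf{Application to the Riesz transform on forms.}
Let $T=D\Delta^{-1/2}$, extended by zero on $\ker_{L^2}\Delta$. It is bounded on $L^p$ if and only if its restriction to $q$-forms is bounded for every $q$.

\begin{theorem}\label{t:riesz}
On a Witt QFB manifold, $T$ is bounded on $L^p$ for $p_*'<p<p_*$, and is unbounded on $L^p$ for $p\in(1,\infty)$ outside $[p_*',p_*]$.
\end{theorem}

The exponent $p_*$ can be computed from spectral and cohomological data. For a link $S_i$, let $\sigma_i$ be the least of the numbers
\[\sqrt{(m_i/2-q-1)^2+\lambda}\qquad\text{and}\qquad m_i/2-q .\]
In the first, $\lambda$ is an eigenvalue on coexact $E_i$-valued $q$-forms on $S_i$. In the second, $q<m_i/2$ and $H^q(S_i;E_i)\neq0$. Taking the infimum over all links of $M$ and of its fibres, define $p_{\rm sp}\in[2,\infty]$ by
\[\frac12-\frac1{p_{\rm sp}}=\min\Big(\frac12,\ \inf\frac{\sigma_i}{m_i}\Big).\]
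Let $p_{\rm top}$ be the supremum of the $p\geq2$ such that every reduced $L^2$ cohomology class of $M$ and of its fibres has a representative in $L^2\cap L^{p'}$. It depends only on the bi-Lipschitz class of the metrics.

\begin{theorem}\label{t:formula}
Let $M$ be a Witt QFB manifold.

{\rm(a)} If all links of $M$ and of its fibres have $H^q(S_i;E_i)=0$ for $|q-(m_i-1)/2|\le1/2$, then $p_*>2$.

{\rm(b)} If $p_*>2$, then $p_*=\min(p_{\rm sp},p_{\rm top})$.

{\rm(c)} If $T$ is bounded on $L^p$ with $2<p<\infty$, then $\sigma_i/m_i>1/2-1/p$ for every link, and $\HH^2(Z)\subset L^{p'}$ for $Z=M$ and for every fibre.
\end{theorem}

\begin{remark}
By (c), $T$ is unbounded at a finite endpoint $p_*>2$ as soon as the spectral infimum is attained there, or some class has no representative in $L^{p_*'}$. On an asymptotically conic manifold one of these always happens. Indeed, by \cite{HHM} the classes without a compactly supported representative have degree $q>n/2$ and nonzero restriction to the link, and these have a representative in $L^s$, $s\le2$, exactly when $s>n/q$. We do not settle the endpoint in general. Nor do we determine the possibly larger range for a single degree, as \cite{GS} does in its setting.
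\end{remark}

For functions on manifolds with Euclidean or conic ends, sharp ranges are due to Carron--Coulhon--Hassell \cite{CCH} and Guillarmou--Hassell \cite{GH}. For forms, Devyver and Kr\"oncke \cite{DK} made the result of \cite{GS} explicit on ALE manifolds. We know of no earlier sharp range on forms in depth greater than one. The following corollary was known for $N=2$, where the metric is ALE.

\begin{corollary}\label{c:hilb}
On the reduced Hilbert scheme ${\rm Hilb}^N_0(\mathbb C^2)$ with the Nakajima metric, $T$ is bounded on $L^p$ for all $N\geq 2$ and all $1<p<\infty$.
\end{corollary}

One would like Theorem \ref{t:riesz} to hold with no hypothesis at all. This is false.

\begin{proposition}\label{p:counter}
There is a three-dimensional QFB manifold, violating \eqref{witt}, for which $p_*>2$ but $T$ is unbounded on $L^p$ for every $p\in(1,\infty)\setminus\{2\}$.
\end{proposition}

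\textbf{Outline.} Section \ref{s:models} introduces the geometry and the model operators; the conic models are those of \cite{HHM,KR1}. In Section \ref{s:res} we replace the parametrix construction by an a priori estimate, proved by blowing down. This borrows from L.~Simon's three-annulus argument and from the two-scale convergence of Nguetseng and Allaire. Section \ref{s:riesz} deals with the Riesz transform and Section \ref{s:ex} with the two examples.

\section{QFB metrics, model operators and indicial roots}\label{s:models}

Throughout, $\theta=1/2-1/p$, and $\eps>0$ is a constant that may decrease from line to line.

\subsection{Setup}\label{s:qfb}
Let $\bbar M$ be a compact connected oriented manifold with fibred corners \cite{ALMP,KR2}. Its boundary hypersurfaces are partially ordered, and two of them meet only if they are comparable. The bundles $\phi_i:H_i\to\bbar S_i$ have connected fibres. The $H_j$ with $j>i$ cut out the boundary of these fibres, and those with $j<i$ lie over $\partial\bbar S_i$. Choose compatible defining functions $x_i\le1$, equal to $1$ outside collars which are disjoint for incomparable indices, and put
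\[\rho=\prod_jx_j^{-1},\qquad\rho_i=\prod_{j>i}x_j^{-1},\qquad w_i=\rho_i/x_i .\]
With $r=\rho$, the function $w_i$ lives on $C_i$, and $\rho_i$ is the radial function of the fibre. The collar of $H_i$ becomes
\[\{(\xi,z):\ \xi=(r,y)\in C_i,\ z\in Z_{i,y},\ \rho_i(z)<w_i(\xi)\}.\]

We define QFB metrics by induction on the depth. Closed manifolds, including the point, are QFB, with $\rho=1$. In general we ask that $g$ be complete with bounded geometry, and that for each $i$ there be a wedge metric $h_i$ on $S_i$ and QFB metrics $\kappa_y$, $y\in\bbar S_i$, on the fibres with the following property. In finitely many local trivializations of $H_i$, which cover it and respect the fibred corners and $\rho_i$, the metric $\kappa_y$ is smooth in $y$ for the supremum norm, and
\[|g-(dr^2+r^2h_i+\kappa_y)|_g\le Cx_i^{a_0}\qquad\text{for some }a_0\in(0,1].\]
The exact QFB metrics of \cite{KR1,KR2} satisfy this with $a_0=1$. A fibre of a fibre is again a fibre of $M$. We let $p_\partial\geq p_*$ be the infimum of $p_*(Z)$ over the fibres $Z$.

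A wedge metric is $\prod_{j<i}x_j^2$ times an edge metric, which has bounded geometry. In particular $S_i$ has finite volume. Also, for a small $c>0$ and $1\le R\le c\,w_i(\xi_0)$, the ball $B(\xi_0,10R)\subset C_i$ has coordinates in which the cone metric $b$, rescaled to unit size, is uniformly smooth. We call
\[\Omega=B(\xi_0,R)\times\{\rho_i<R\}\subset M\]
a \emph{box} of index $i$ and size $R$. Let $g_\xi=b(\xi)+\kappa_y$ be the product metric on $\rr^{m_i}\times Z_{i,y}$ obtained by freezing at $\xi=(r,y)$. At a point $(\xi',z)$ of the tenfold box,
\begin{equation}\label{freeze}
|g-g_\xi|\le C\Big(\frac{|\xi'-\xi|+\rho_i(z)}{w_i(\xi_0)}\Big)^{a_0}.
\end{equation}
The boundary $\partial\bbar M$ is the disjoint union of the sets $\phi_i^{-1}(S_i)$. By compactness, each large shell $A_R=\{R\le\rho<2R\}$ is therefore covered by a bounded number of boxes of size comparable to $R$. It follows, by induction on the depth, that $\rho$ is Lipschitz and comparable to $1+{\rm dist}(o,\cdot)$, that $M$ is doubling as a metric space, and that volumes grow polynomially.

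\subsection{The resolvent as a projector}
For real $t\neq0$ put
\[G_t=(1+\ii tD)^{-1},\qquad \Phi_t=(1+t^2\Delta)^{-1},\qquad Q_t=tD\Phi_t .\]
Then $G_t=\Phi_t-\ii Q_t$ and $T=\frac2\pi\int_0^\infty Q_t\,dt/t$. Finite propagation speed gives
\begin{equation}\label{offdiag}
\|1_UG_t1_V\|_2\le e^{-{\rm dist}(U,V)/|t|}.
\end{equation}
Adjoin a parallel unit covector $e$ to the exterior algebra, and let $d_k=d+ke\wedge$, with adjoint $\delta_k$. Then $d_k^2=0$ and $d_k\delta_k+\delta_kd_k=\Delta+k^2$. So for $k>0$ the orthogonal projector on $\ker d_k$ is $P_k=d_k\delta_k\RR(k)$. Its four entries with respect to $e$ are $d\delta\RR(k)$, $kd\RR(k)$, $k\delta\RR(k)$ and $(k^2+d\delta)\RR(k)$. If $P_k$ is uniformly bounded on $L^p$, the identity $\alpha=P_k(\alpha-\beta)+\delta_k\RR(k)d_k\alpha+d_k\RR(k)\delta_k\beta$ gives
\begin{equation}\label{basic}
\|\alpha\|_p\le C\big(\|\alpha-\beta\|_p+k^{-1}\|d_k\alpha\|_p+k^{-1}\|\delta_k\beta\|_p\big).
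\end{equation}
Conversely, \eqref{basic} with $\alpha=P_kF$ and $\beta=\alpha-F$ bounds $P_k$. We shall also use
\begin{equation}\label{smooth}
\alpha-\Phi_s\alpha=s^2\delta\Phi_s\,d\alpha+s^2d\Phi_s\,\delta\beta+s^2d\delta\Phi_s(\alpha-\beta).
\end{equation}

The $L^2$ product of a second metric $g'$ is $\langle\BB\cdot,\cdot\rangle$ for an endomorphism $\BB$, and $\BB\delta_k'=\delta_k\BB$. Replacing $\beta$ by $\BB\beta$ and absorbing $\|(\BB-1)\alpha\|_p$, we see that \emph{inequalities of the form \eqref{basic} survive uniformly small changes of the metric}.

High energies are standard \cite{CGT,Ta}. Under bounded geometry and polynomial volume growth, and for $1<p<\infty$, the operator $\Phi_1$ maps $L^p$ to $W^{2,p}$, and $F(D)$ is bounded on $L^p$ whenever $|F^{(l)}(\lambda)|\le C_l(1+|\lambda|)^{-l}$ for all $l$. Hence for fixed $k_0,t_0>0$,
\begin{equation}\label{high}
\sup_{k\ge k_0}\|P_k\|_p<\infty,\qquad\sup_{|a|\le1}\Big\|\int_0^{t_0}a(t)Q_t\frac{dt}t\Big\|_p<\infty .
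\end{equation}
Bounded geometry also shows that $\HH^p$ increases with $p$.

\begin{lemma}\label{l:compare}
Let two complete manifolds share an open set $V^*$ on which their metrics differ by at most $\eta\le1/2$. Let $V\subset V^*$ be at distance at least $L|t|$ from the complement. If $F=F'$ on $V^*$, then
\[\|G_tF-G_t'F'\|_{L^2(V)}\le C(\eta+L^{-1})\big(\|F'\|_2+\|\widetilde F\|_{L^2(V^*)}\big),\]
where $\widetilde F$ depends only on $F$, $t$ and the first manifold, and $\|\widetilde F\|_2\le C\|F\|_2$.
\end{lemma}
\begin{proof}
It suffices to prove this for $P_k$, $k=1/|t|$, with $\widetilde F=P_kF$. Let $\chi$ be a cutoff supported in $V^*$, equal to $1$ on $V$, with $|d\chi|\le Ck/L$. On the second manifold, apply \eqref{basic} with $p=2$ to
\[\alpha=\chi(P_kF-P_k'F'),\qquad\beta=\chi\big(\BB(P_k-1)F-(P_k'-1)F'\big),\]
where $\BB$ represents the first metric. We have $\alpha-\beta=\chi(1-\BB)(P_k-1)F$, and $d_k\alpha$, $\delta_k\beta$ contain only terms with $d\chi$.
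\end{proof}

\subsection{The inductive statement and the product models}
The following proposition is proved by induction on the depth. For closed manifolds it follows from \eqref{high} and the spectral gap. We assume it for the fibres of $M$, and complete the induction in Sections \ref{s:bounds} and \ref{s:bounded}.

\begin{proposition}\label{p:ind}
Let $M$ be Witt and $2\le p<p_*$. Then $\Pi$ has finite rank, and:

{\rm(A)} $\sup_{k>0}\|P_k\|_p<\infty$.

{\rm(B)} $\|1_{\rho\le s}(G_t-\Pi)\|_p\le C(s/|t|)^\eps$ for $s\ge1$.

{\rm(C)} $\|\int_0^Ra(t)Q_t\,dt/t\|_p\le C$ for all $R<\infty$ and $|a|\le1$.

{\rm(D)} Let $g_y$ be a compact family of such metrics, smooth in $y$ for the supremum norm. Then {\rm(A)} and {\rm(B)} are uniform in $y$. Locally in $y$, the space $\HH^2(M,g_y)$ has a basis of forms $\omega_y$ that are smooth in $y$ with values in $L^p\cap L^{p'}$, and $\rho^\eps\omega_y$ is bounded in that space.
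\end{proposition}

Since the range of $p$ is open, a power gain in $L^2$ for operators that are uniformly bounded in the whole range gives, by interpolation, a smaller power gain in $L^p$ and $L^{p'}$. We use this freely.

\begin{lemma}\label{l:product}
Let $Z$ be a fibre, $2\le p<p_*(Z)$ and $X=\rr^m\times Z$. Then {\rm(A)} holds on $X$, and
\begin{equation}\label{decayX}
\|1_{\rho_Z\le s}\,G^X_t(1-\Pi_Z)\|_p\le C(s/|t|)^\eps .
\end{equation}
\end{lemma}
\begin{proof}
On the range of $1-\Pi_Z$ we have $\Delta_Z^{\ii\tau}=\frac2\pi\cosh(\pi\tau)\,T_Z\int_0^\infty t^{-2\ii\tau}Q_t\,dt/t$. By (C) at a larger exponent and interpolation with $L^2$, its norm on $L^p$ is $O(e^{(\pi-\eps)|\tau|})$. We now argue as in Dore--Venni \cite{DV}. Let $L=\Delta_{\rr^m}+k^2$. The norm of $L^{\ii\tau}$ grows polynomially in $\tau$, uniformly in $k$. Substitute $\lambda=\Delta_ZL^{-1}$ in
\[\frac{\lambda^{1/2}}{1+\lambda}=\int_\rr\frac{\lambda^{\ii\tau}\,d\tau}{2\cosh\pi\tau},\qquad\frac\lambda{1+\lambda}=\frac12+{\rm p.v.}\int_\rr\frac{\lambda^{\ii\tau}\,d\tau}{2\ii\sinh\pi\tau}.\]
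Both operators are bounded on $L^p(X)$, the principal value near $\tau=0$ by transference of the Hilbert transform. The entries of $P_k$ are sums of products of these with the bounded operators $\partial_{\xi}L^{-1/2}$, $kL^{-1/2}$, $d_Z\Delta_Z^{-1/2}$ and $\delta_Z\Delta_Z^{-1/2}$. This proves (A). Finally, $u=G_t^X(1-\Pi_Z)F$ satisfies $\Pi_Zu=0$ and $\|(1+\ii tD_Z)u\|_2\le C\|F\|_2$. So (B) on each fibre gives \eqref{decayX} for $p=2$, and we interpolate.
\end{proof}

\subsection{The conic models and their indicial roots}
Suppose that $p_\partial>2$. By (D), the spaces $\HH^2(Z_{i,y})$ form a smooth Hermitian bundle $E_i$ over $\bbar S_i$. A trivialization of $H_i$ identifies them with the reduced $L^2$ cohomology of a fixed fibre, and this defines the flat structure, as in \cite{KR2}. (Transition maps have velocity $O(\rho_i)$, so their action on cohomology is locally constant by Cartan's formula and a cutoff; cf.\ \cite{Hi}.)

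The Witt condition is understood recursively: the fibres are Witt and, if $p_\partial>2$, the links of $M$ satisfy \eqref{witt}. We then have the following form of Cheeger's theorem \cite{Ch1,Ch2}; see also \cite{BL}.

\emph{On $S_i$ and on $C_i$, the minimal and maximal $L^2$ extensions of $d$ on $E_i$-valued forms agree. The Laplacian of $S_i$ has discrete spectrum. The operator $D_i=d+\delta$ on $C_i$, with domain $\{v:\ v,dv,\delta v\in L^2\}$, is self-adjoint and injective, and $1_{r\le A}(1+\ii D_i)^{-1}$ is compact.}

The coefficients do not affect Cheeger's induction. Uniqueness of the extension and local compactness are local properties, invariant under bi-Lipschitz changes of the metric and of the bundle metric, and under products with $\rr^l$. Near a singular point, $(S_i,E_i)$ is bi-Lipschitz to such a product with a cone of a fibre. This gives the statements for $S_i$. The complex of $S_i$ is then an orthogonal sum of blocks, each spanned by a harmonic $q$-form $h$, or by $\phi$ and $d\phi$ with $\phi$ a coexact $q$-form of eigenvalue $\lambda$. The corresponding blocks on $C_i$ depend only on $m_i,q,\lambda$, and are those of the untwisted case. Only the block of $h$ with $q=(m_i-1)/2$ has more than one closed extension.

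With $m=m_i$, the closed and coclosed forms in these blocks are spanned by
\[h,\qquad r^{2q+1-m}dr\wedge h,\qquad d(r^{\mu}\phi)\ \text{ with }\ \mu(\mu+m-2-2q)=\lambda .\]
Their norms are homogeneous of degree $\sigma-m/2$, where $\sigma$ equals, respectively,
\[m/2-q,\qquad q+1-m/2,\qquad\pm\sqrt{(m/2-q-1)^2+\lambda}.\]
These numbers form the discrete \emph{indicial set} $\Sigma_i$. By Poincar\'e duality, its least positive element is $\sigma_i$.

\begin{lemma}\label{l:liouville}
Let $v$ solve $d_kv=\delta_kv=0$ on $C_i$, with $\|v\|_{L^2(s<r<2s)}\le Cs^\sigma$ for all $s>0$. If $k=0$ and $\sigma\notin\Sigma_i$, or if $k>0$ and $\sigma>0$, then $v=0$.
\end{lemma}
\begin{proof}
If $k=0$, each block component of $v$ is a combination of the forms listed above, and the bound at $0$ and $\infty$ forces it to vanish. If $k>0$, then $u=e^{-kr/2}v$ is in the domain of $D_i$, and $k^2\|u\|_2^2\le\|d_ku\|_2^2+\|\delta_ku\|_2^2=\frac14k^2\|u\|_2^2$.
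\end{proof}

\section{The resolvent at low energy}\label{s:res}

In this section $M$ is Witt and $2\le p<p_\partial$.

\subsection{Profiles}
Let $R_l\to\infty$, and let $\alpha_l$ be bounded in $L^p$ on each region $\{R_l/A<\rho<AR_l\}$. Use a trivialization of $H_i$ and local coordinates $\xi$ on $C_i$ that are homogeneous of degree one. Along a subsequence, the coefficients $R_l^{m_i/p}\alpha_l(R_l\xi,z)$ converge weakly on compact sets. The limits patch together to a form $v_i(\xi,z)$, which we call the $i$-th \emph{profile}. It satisfies
\[\|v_i\|_{L^p(s<r<2s)}\le\liminf\|\alpha_l\|_{L^p(A_{sR_l})}.\]
We write $\Pi_y$ for the harmonic projector of $Z_{i,y}$.

\begin{lemma}\label{l:profile}
Suppose that on each such region $\alpha_l$, $R_ld\alpha_l$ and $R_l\delta\beta_l$ are bounded in $L^p$, with profiles $v_i,v_i',v_i''$, and that $\alpha_l-\beta_l\to0$ in $L^p$. Then $v_i$ is an $E_i$-valued form on $C_i$, with $dv_i=\Pi_yv_i'$ and $\delta v_i=\Pi_yv_i''$. Moreover, for $\chi\in C_c(0,\infty)$,
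\begin{equation}\label{noloss}
\limsup_l\|\chi(\rho/R_l)\alpha_l\|_p^p\le\sum_i\|\chi(r)v_i\|_p^p .
\end{equation}
\end{lemma}
\begin{proof}
After rescaling, $d$ becomes $R_l^{-1}d_\xi+d_Z$. Applying this to $\alpha_l$ and to $*\beta_l$, we find that $v_i(\xi,\cdot)$ is closed and coclosed on the fibre for almost every $\xi$. So it lies in $\HH^p(Z_{i,y})=\HH^2(Z_{i,y})$.

Fix $\xi_0=(r_0,y_0)$, a test form $\varphi$ supported near $\xi_0$, and $\omega\in\HH^2(Z_{i,y_0})\subset L^{p'}$. Let $\zeta\in C_c^\infty(\rr)$ equal $1$ near $0$, and let $\eta>0$ be small. Apply Stokes' formula to
\[\alpha_l\wedge\varphi(\xi/R_l)\wedge\zeta(\rho_i/\eta R_l)\,\omega .\]
After normalization, the term containing $d\zeta$ is $O(\|\omega\|_{L^{p'}(\rho_i\ge c\eta R_l)})$, which tends to zero. Hence $\int v_i'\wedge\varphi\wedge\omega=\pm\int v_i\wedge d\varphi\wedge\omega$. As $v_i'$ is closed on the fibres, this says that $dv_i=\Pi_yv_i'$. The same argument for $*\beta_l$ gives $\delta v_i=\Pi_yv_i''$.

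For \eqref{noloss}, push $|\alpha_l|^pdg$ forward to $\bbar M\times(0,\infty)$ by $({\rm id},\rho/R_l)$, and let $\mu$ be a weak limit. It is carried by $\partial\bbar M\times(0,\infty)$. Let $\mu_i$ be the image on $C_i$ of its part over $\phi_i^{-1}(S_i)$. It suffices to show that $\mu_i\le\|v_i(\xi,\cdot)\|_p^p\,d\xi$.

Given $\xi_0$ and $\eta_0>0$, take a function $\varphi$ supported so near $\xi_0$, and $\eta$ so small, that $g$ is within $\eta_0$ of $g_{\xi_0}$ on the support of $\psi_l=\varphi(\xi/R_l)\zeta(\rho_i/\eta R_l)$. On the product $(X,g_{\xi_0})$ apply \eqref{smooth} to $\psi_l\alpha_l$ and $\BB\psi_l\beta_l$, with $s=\eta^2R_l$. By Lemma \ref{l:product},
\[\|\psi_l\alpha_l-\Phi_s\psi_l\alpha_l\|_p\le C\eta_0\|\psi_l\alpha_l\|_p+O(\eta)+o(1),\]
where $C$ depends only on $\xi_0$. By \eqref{decayX}, $\Phi_s(1-\Pi_{y_0})\psi_l\alpha_l$ has norm $O(\eta^\eps)$ on $\{\rho_i\le\eta^3R_l\}$. On the range of $\Pi_{y_0}$, the rescaled operator $\Phi_s$ is convolution in $\xi$ with a fixed probability density. So the rescaled forms $\Phi_s\Pi_{y_0}\psi_l\alpha_l$ converge strongly, to a limit of norm at most $\|\varphi\Pi_{y_0}v_i\|_p\le(1+C\eta_0)\|\varphi v_i\|_p$. Letting $l\to\infty$ and then $\eta\to0$, we obtain
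\[\|\varphi\|_{L^p(\mu_i)}\le C\eta_0\|\varphi\|_{L^p(\mu_i)}+(1+C\eta_0)\|\varphi v_i\|_p .\]
Since $\xi_0$ and $\eta_0$ are arbitrary, a partition of unity finishes the proof.
\end{proof}

\subsection{The a priori estimate}
For $0\le k\le1$ put $\ell=\min(\rho,1/k)$ and
\[\mathcal N=|\alpha-\beta|+\ell|d_k\alpha|+\ell|\delta_k\beta| .\]

\begin{proposition}\label{p:apriori}
Let $\gamma\ge0$ satisfy $m_i\theta+\gamma\notin\Sigma_i$ for all $i$. If $\theta=\gamma=0$, allow only $k=0$. There are $C,L,\eps>0$, independent of $k$, such that for $|\gamma'-\gamma|\le\eps$ and $\alpha\in\rho^{\gamma+\eps}L^p$,
\begin{equation}\label{apriori}
\|\rho^{-\gamma'}\alpha\|_p\le C\big(\|\rho^{-\gamma'}\mathcal N\|_p+\|\alpha\|_{L^p(\rho\le L)}\big).
\end{equation}
The space $\mathcal K$ of closed and coclosed forms in $\rho^{\gamma+\eps}L^p$ is finite dimensional and lies in $\rho^{\gamma-\eps}L^p$. If $\Lambda$ is a continuous finite rank map on $\rho^{\gamma'}L^p$ which is injective on $\mathcal K$, then for small $k$
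\begin{equation}\label{apriori2}
\|\rho^{-\gamma'}\alpha\|_p\le C\big(\|\rho^{-\gamma'}\mathcal N\|_p+|\Lambda\alpha|\big).
\end{equation}
\end{proposition}
\begin{proof}
Let $\|u\|_*=\sup_RR^{-\gamma}\|u\|_{L^p(A_R)}$, over dyadic $R\geq1$. We first claim that, when $\|\alpha\|_*$ is finite,
\begin{equation}\label{sup}
\|\alpha\|_*\le C\big(\|\mathcal N\|_*+\|\alpha\|_{L^p(\rho\le L)}\big).
\end{equation}
Otherwise there are $k_l,\alpha_l,\beta_l$ with $\|\alpha_l\|_*=1$, $\|\mathcal N_l\|_*\to0$ and $\|\alpha_l\|_{L^p(\rho\le l)}\to0$. Choose $R_l$ with $R_l^{-\gamma}\|\alpha_l\|_{L^p(A_{R_l})}\ge1/2$; then $R_l\to\infty$. Multiply the forms by $R_l^{-\gamma}$, and pass to a subsequence with $k_lR_l\to k_\infty\in[0,\infty]$.

Suppose that $k_\infty=\infty$. By Lemma \ref{l:product}, \eqref{basic} holds for all metrics close to a given $g_{\xi_0}$. By compactness of $\partial\bbar M\times[1,2]$, the shell $A_{R_l}$ is covered by a fixed number of regions in which $g$ is such a metric. The corresponding cutoffs have gradient $O(R_l^{-1})=o(k_l)$. So $\|\alpha_l\|_{L^p(A_{R_l})}\to0$, a contradiction.

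Suppose that $k_\infty<\infty$. By Lemma \ref{l:profile}, the profiles are killed by $d_{k_\infty}$ and $\delta_{k_\infty}$. By H\"older's inequality, $\|v_i\|_{L^2(s<r<2s)}\le Cs^{m_i\theta+\gamma}$. So they vanish by Lemma \ref{l:liouville}, and \eqref{noloss} gives a contradiction again. This proves \eqref{sup}.

Now apply \eqref{sup} to $(W\alpha,W\beta)$, with $W=\min(\rho/R,R/\rho)^{2\eps}$. Since $\ell|dW|\le C\eps W$, the commutator terms are absorbed for small $\eps$. We get
\[R^{-\gamma}\|\alpha\|_{L^p(A_R)}\le C\sum_{R'}\min\Big(\frac R{R'},\frac{R'}R\Big)^{2\eps}R'^{-\gamma}\|\mathcal N\|_{L^p(A_{R'})}+CR^{-2\eps}\|\alpha\|_{L^p(\rho\le L)} .\]
Young's inequality gives \eqref{apriori}. The statements on $\mathcal K$ follow from it and from Rellich's theorem.

Finally, if \eqref{apriori2} failed, there would be a sequence with $k_l\to0$, left side $1$ and right side tending to $0$. By \eqref{smooth} with $s=1$, a subsequence of $\alpha_l$ converges in $L^p_{\rm loc}$. The limit lies in $\mathcal K\cap\ker\Lambda=0$, which contradicts \eqref{apriori}.
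\end{proof}

\subsection{Uniform bounds and local decay}\label{s:bounds}
We prove (A), (B) and (D). Since the $\Sigma_i$ are discrete, interpolation allows us to assume that $2<p<p_*$ and $m_i\theta\notin\Sigma_i$. Apply Proposition \ref{p:apriori} with $\gamma=0$. Then $\mathcal K=\HH^p=\HH^2$ is finite dimensional. Its elements lie in $\rho^{-\eps}L^p$ and in $L^{p_1'}$ for $p<p_1<p_*$, hence in $\rho^{-\eps}L^{p'}$ by H\"older's inequality. So $\Lambda=\Pi$ is allowed in \eqref{apriori2} for small $\gamma'$.

Take $\gamma'=0$, $\alpha=P_kF$ and $\beta=\alpha-F$. Then $\mathcal N=|F|$ and $\|\Pi\alpha\|_2\le\|\Pi F\|_2\le C\|F\|_p$. With \eqref{high}, this proves (A).

Next take $\gamma'=\eps$, $k=1/|t|$ and $\alpha=\beta=(G_t-\Pi)F$. Then $\Pi\alpha=0$ and $\rho^{-\eps}\ell\le|t|^{1-\eps}$. By (A), $\|d_k\alpha\|_p+\|\delta_k\alpha\|_p\le Ck\|F\|_p$. Hence $\|\rho^{-\eps}\alpha\|_p\le C|t|^{-\eps}\|F\|_p$ for large $|t|$, which proves (B).

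For (D) we work near one parameter $y_0$. Inequalities \eqref{basic}, \eqref{apriori} and \eqref{apriori2}, the last with $\Lambda=\Pi_{y_0}$, survive small changes of the metric. The Hodge projector $P_d=\lim_{k\to0}d\delta\RR(k)$ of $g_{y_0}$ is bounded on $L^{p_1}$ and $L^{p_1'}$. If $\omega$ is harmonic for $g_{y_0}$, the harmonic representative of its class for $g_y$ is
\[\omega_y=(1+P_d(\BB_y-1))^{-1}\omega,\]
since $(1-P_d)\omega_y=\omega$ and $P_d\BB_y\omega_y=0$. This is smooth in $y$ with values in $L^{p_1}\cap L^{p_1'}$, and $\rho^\eps\omega_y$ is bounded in $L^p$ by \eqref{apriori}. By H\"older's inequality, $\rho^\eps\omega_y$ is continuous in $y$ with values in $L^p\cap L^{p'}$, for a smaller $\eps$. So $\Pi_{y_0}$ can be replaced by $\Pi_y$ in \eqref{apriori2}, and the proof of (B) is uniform.

\subsection{The leading term}
We prove \eqref{leading}. To define $J_i$, partition $S_i$ into Borel sets over which $H_i$ is trivialized, and put $(J_iv)(\xi,z)=v(\xi)(z)$ on $\{x_i<c\}$ and $0$ elsewhere. By (D), $J_i$ is bounded on $L^p$ and $L^{p'}$. Let $U_t$ be the unitary dilation of $L^2(C_i)$ by the factor $t$. For compactly supported $v$, the mass of $J_iU_tv$ concentrates on the interior of $H_i$ as $t\to\infty$. Thus, on fixed vectors, the maps $J_iU_t$ are asymptotically isometric and mutually orthogonal.

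Let $t_l\to\infty$ and $\|F_l\|_2\le1$. Along a subsequence, $U_{t_l}^{-1}J_i^*F_l$ converges weakly to some $f_i$, which is $\Pi_y$ applied to the profile of $F_l$. Apply Lemma \ref{l:profile}, with $p=2$, to $u_l=(G_{t_l}-\Pi)F_l$. Its profiles lie in the domain of $D_i$, and $v_i=(1+\ii D_i)^{-1}f_i$. By \eqref{noloss}, expanding the square shows that
\[u_l-\sum_iJ_iU_{t_l}v_i\to0\quad\text{in }L^2(\eta\le\rho/t_l\le A).\]
On $\{\rho\le\eta t_l\}$ all terms are small with $\eta$, by (B). Since $1_{r\le A}(1+\ii D_i)^{-1}$ is compact, we may replace $v_i$ by $(1+\ii D_i)^{-1}U_{t_l}^{-1}J_i^*F_l$. Therefore
\[\Big\|1_{\rho\le At}\Big(G_{t}-\Pi-\sum_iJ_i(1+\ii tD_i)^{-1}J_i^*\Big)\Big\|_2\to0 .\]
Averaging with the same statement for $G_{-t}$ gives \eqref{leading} for $p=2$.

The identification of the profiles used only that $p_\partial>2$. For test forms $f,f'$ on $C_i$ it gives
\begin{equation}\label{weak}
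\langle F(tD)J_iU_tf,J_iU_tf'\rangle\to\langle F(D_i)f,f'\rangle
\end{equation}
when $F(\lambda)=(1+\ii\tau\lambda)^{-1}$, $\tau\in\rr$. So the spectral measures converge weakly, and since $D_i$ is injective, \eqref{weak} also holds for $F={\rm sgn}$. As $\|J_iU_tf\|_p\|J_iU_tf'\|_{p'}\le C\|f\|_p\|f'\|_{p'}$, uniform $L^p$ bounds for $F(tD)$ pass to $F(D_i)$. In particular $k^2\RR_i(k)$ is uniformly bounded for $p_*'<p<p_*$, and \eqref{leading} follows by interpolation.

\section{Riesz transform}\label{s:riesz}

\subsection{Boundedness}\label{s:bounded}
Let $2\le p<p_*$. We prove (C), which completes the induction and shows that $T$ is bounded on $L^p$ and $L^{p'}$. For $\Omega\subset M$ put
\[N(\Omega,R)=\sup_{|a|\le1}\Big\|1_\Omega\int_0^Ra(t)Q_t\frac{dt}t\,1_\Omega\Big\|_p .\]
By (A) and \eqref{offdiag}, $\|1_UQ_t1_V\|_p\le Ce^{-\eps\,{\rm dist}(U,V)/t}$. It follows that for $A\ge1$,
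\begin{equation}\label{localize}
N(\Omega,AR)\le C_A\Big(1+\sup_{P\in\Omega}N(B(P,R),R)\Big).
\end{equation}
Indeed, the range $R\le t\le AR$ costs $C\log A$. For $t\le R$, partition $\Omega$ along a maximal $R/8$-separated set. Neighbouring pieces lie in a common ball of radius $R$. The other pairs are summed by the off-diagonal bound and the doubling property.

It is convenient to add an index $0$, smaller than all the others, with $\rho_0=\rho$, and to regard $M$ as a box of index $0$ and of any size.

\begin{lemma}\label{l:box}
For a box $\Omega$ of index $i$ and size $R$, and $1\le t\le R$, we can write $1_\Omega Q_t1_\Omega=Q_t^\flat+W_t$ so that, uniformly in the box and in $|a|\le1$,
\begin{gather*}
\Big\|\int_1^Ra(t)Q_t^\flat\frac{dt}t\Big\|_p\le C,\qquad\|1_{\rho_i\ge s}Q^\flat_t\|_p+\|Q^\flat_t1_{\rho_i\ge s}\|_p\le Cs^{-\eps},\\
\|1_{\rho_i\le s}W_t\|_p+\|W_t1_{\rho_i\le s}\|_p\le C(s/t)^\eps+C(t/R)^\eps .
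\end{gather*}
\end{lemma}
\begin{proof}
For $i=0$ take $Q_t^\flat=0$ and use (B). Otherwise, extend the base metric $b$ to $\rr^{m_i}$ so that it is uniformly smooth at scale $R$. Let $Q_t^b$ be the operator $Q_t$ of this metric, acting componentwise on tuples of forms. By (D), there is an orthonormal frame $\omega_\nu(\xi)$ of $E_i$ with Lipschitz constant $O(1/R)$ in $L^2$, and with $\rho_i^\eps\omega_\nu$ bounded in $L^p\cap L^{p'}$. Put
\[Jv=1_\Omega\sum_\nu v_\nu\wedge\omega_\nu,\qquad Q_t^\flat=JQ_t^bJ^* .\]
The first two bounds follow from \eqref{high} for $R^{-2}b$ and from the decay of the $\omega_\nu$.

Since $W_t$ is self-adjoint and uniformly bounded in the whole range of $p$, it suffices to estimate $\|1_{\rho_i\le s}W_t\|_2$ when $s\le t\ll R$. Let $F$ be supported in $\Omega$. Cut the base into cubes $K$ of side $L=\sqrt{tR}$, and freeze the metric at the centre $\xi_K=(r_K,y_K)$ of each. Let $Q_t^K$ be the operator of the resulting product, and $F_K=1_{3K\times Z}F$. By \eqref{freeze} and Lemma \ref{l:compare}, on $\Omega\cap(K\times\{\rho_i<L\})$ we may replace $Q_tF$ by $Q_t^KF_K$. By Lemma \ref{l:compare} on the base, and the properties of the frame, we may replace $Q_t^\flat F$ there by $Q_t^K\Pi_{y_K}F_K$. The cubes $3K$ have bounded overlap, so the square sum of all the errors is at most
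\[C\big((L/R)^{a_0}+t/L+R^{-\eps}\big)\|F\|_2\le C(t/R)^\eps\|F\|_2 .\]
What remains is $Q_t^K(1-\Pi_{y_K})F_K$. Its $L^2$ norm on $\{\rho_i\le s\}$ is at most $C(s/t)^\eps\|F_K\|_2$ by \eqref{decayX}, uniformly in $y_K$ by (D).
\end{proof}

Let $W_t'=1_{\rho_i>t^2/R}\,W_t\,1_{\rho_i>t^2/R}$. Then $\|W_t-W'_t\|_p\le C(t/R)^\eps$, whose integral against $dt/t$ is bounded. For dyadic $s$, let $\pi_s$ be the indicator of $\Omega\cap\{s\le\rho_i<2s\}$. Consider $s\ge s'$, the other case being symmetric. The block $\pi_sW_t'\pi_{s'}$ vanishes unless $t/R\le2s'/t$, so
\[\|\pi_sW_t'\pi_{s'}\|_p\le C(s'/t)^\eps .\]
If $s\ge4s'$ and $1\le t\le s$, its norm is also at most $Ce^{-\eps s/t}+Cs^{-\eps}\le C(t/s)^\eps$. After integration, these blocks have norm $O((s'/s)^{\eps/2})$, and they are summed by Schur's test. If $s\le2s'$, the range $t\ge s'$ contributes $O(1)$, while for $t<s'$ the block equals $\pi_s(Q_t-Q_t^\flat)\pi_{s'}$. With \eqref{high}, we conclude that
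\begin{equation}\label{reduce}
N(\Omega,R)\le C+C\sup_sN(\Omega\cap\{s\le\rho_i<4s\},s).
\end{equation}

We now show by downward induction on $i$ that $N(\Omega,R)$ is bounded over all boxes of index $i$. Let $P\in\Omega$ with $s\le\rho_i(P)<4s$, and fix $c_1\ll c$. If $x_j(P)\ge c_1$ for all $j>i$, then $s$ is bounded and \eqref{high} applies. Otherwise let $j>i$ be the least index with $x_j(P)<c_1$. Then $w_j(P)$ is comparable to $s$. So, for a fixed $c_2>0$, the ball $B(P,c_2s)$ lies in a box of index $j$ and size $c\,w_j(P)\geq c_2s$. By \eqref{localize} and the inductive hypothesis, the right side of \eqref{reduce} is bounded. The case $i=0$ is (C). \qed

\subsection{Unboundedness}\label{s:unbounded}
Suppose that $T$ is bounded on $L^{p_0}$, $2<p_0<\infty$. We prove by induction on the depth that $p_*\ge p_0$. By duality, this finishes the proof of Theorem \ref{t:riesz}.

\emph{Step 1: the fibres.} Given $y\in\bbar S_i$, choose $\xi_l=(r_l,y_l)$ with $y_l\to y$ and $w_i(\xi_l)\to\infty$. By \eqref{freeze}, the boxes centred at $\xi_l$ converge to $X=\rr^{m_i}\times Z$, $Z=Z_{i,y}$. By Lemma \ref{l:compare}, the spectral measures of test forms converge weakly. Since $D_X$ is injective, $T_X$ is bounded on $L^{p_0}$. Test it between forms $\varphi(\eta\xi)f(z)$ with $\varphi$ scalar, and let $\eta\to0$. By Plancherel's theorem, $T_Z$ is bounded on $L^{p_0}$. By induction, $p_\partial\ge p_0$.

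Proposition \ref{p:apriori} now shows that $\Pi=1-T^2$ has finite rank. As it is bounded on $L^{p_0'}$, we get $\HH^2(M)\subset L^{p_0'}$. The same holds on every fibre.

\emph{Step 2: the cones.} We show that $\sigma_i>m_i\theta_0$, where $\theta_0=1/2-1/p_0$. By Step 1 the Hodge projectors of the fibres are bounded on $L^{p_0}$ and $L^{p_0'}$. The formula for $\omega_y$ in Section \ref{s:bounds} then shows that $J_i$ is bounded on these spaces. By \eqref{weak}, $T_i={\rm sgn}\,D_i$ is bounded on $L^{p_0}(C_i)$.

Let $v$ be one of the homogeneous closed and coclosed forms on $C_i$, with root $\sigma>0$, and put $v^\sharp=dr\wedge v-\iota_{\partial_r}v$. Cartan's formula gives $Dv^\sharp=-(2\sigma-1)v/r$. Hence, for functions $a,b$ of $r$,
\[D(av+bv^\sharp)=(\partial^*b)v+(\partial a)v^\sharp,\]
where $\partial$ is the maximal realization of $d/dr$ on $L^2(r^{2\sigma-1}dr)$. This operator is self-adjoint and is contained in $D_i$, so these forms make up a reducing subspace. For $r<r'$, the kernel of $(\partial^*\partial+k^2)^{-1}$ is $(rr')^{1-\sigma}I_{\sigma-1}(kr)K_{\sigma-1}(kr')$. If $0\le b\in C_c^\infty(1,2)$ and $b\ne0$, then $T_i(bv^\sharp)=av$, where for $r<1$
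\[a(r)=-\frac2\pi\int_0^\infty\!\!\int_1^2k\,r^{1-\sigma}I_{\sigma-1}(kr)\,r'^{\sigma}K_\sigma(kr')\,b(r')\,dr'\,dk .\]
The integrand is nonnegative and $r^{1-\sigma}I_{\sigma-1}(kr)\ge(k/2)^{\sigma-1}/\Gamma(\sigma)$. So $|a|$ is bounded below near $0$. Replacing the angular part of $bv^\sharp$ by a suitable compactly supported one, we obtain a test form $f$ whose projection on the subspace is $bv^\sharp$. Then $\|T_if\|_{L^2(s<r<2s)}\ge cs^\sigma$ as $s\to0$. But $T_if\in L^{p_0}$ makes this norm $o(s^{m_i\theta_0})$. Thus $\sigma>m_i\theta_0$. Steps 1 and 2 prove Theorem \ref{t:formula}(c).

\emph{Step 3: $\HH^p(M)$ is independent of $p\in(2,p_0)$.} Let $u\in\HH^p$ and $p_1=\inf\{s\geq2:u\in L^s\}$. By H\"older's inequality, $u\in\rho^\eta L^{p_1}$ for all $\eta>0$. If $p_1>2$, Step 2 allows us to apply Proposition \ref{p:apriori} at $p_1$ with $\gamma=0$. Then $u\in\rho^{-\eps}L^{p_1}$, which contradicts the definition of $p_1$. So $p_1=2$.

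It remains to show that such a form $u$ is in $L^2$. Fix $f\in C_c^\infty$ of pure degree with $\Pi f=0$. As $\HH^2$ is finite dimensional, it suffices to prove that $\langle f,u\rangle=0$.

\emph{Step 4: decay of $Tf$.} Off the support of $f$ we have $DTf=-\frac2\pi\int_0^\infty k^2\RR(k)f\,dk$, so $\|DTf\|_{L^2(A_R)}\le C/R$ by \eqref{offdiag}. Thus a cutoff of $Tf$ to a neighbourhood of $A_R$ can be written as $G_tF$, with $\|F\|_2\le C$, for any $t\le R$. At a point $P\in A_R$, some $x_i(P)$ is at most $R^{-1/n}$. Apply Lemma \ref{l:compare} on the ball of radius $x_i(P)^{-1/2}$, with $t=x_i(P)^{-1/4}$. On a product with $\rr$, the norm of $1_{|\xi_1|\le C}G_t$ is $O(t^{-1/2})$. Hence $\|Tf\|_{L^2(B(P,1))}\le CR^{-\eps}$. All derivatives of $Tf$ are bounded, so $|Tf|\le C\rho^{-\eps}$. Since $Tf\in L^{p_0'}$, there is $\eps_1\in(0,1)$ such that $f_\pm=\frac12(f\pm Tf)$ satisfy
\begin{equation}\label{tail}
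\|f_\pm\|_{L^2(\rho\ge R)}\le CR^{-2\eps_1}.
\end{equation}

\emph{Step 5: absence of resonances.} Put $\nu(t)=\|Q_tf\|_2+t^{-\eps_1}$. We claim that for $h\in C_0(\rr)$ and $\eta>0$,
\begin{equation}\label{heg}
\|h(tD)Q_tf\|_{L^2(\rho\ge\eta t)}=o(\nu(t))\quad\text{as }t\to\infty .
\end{equation}
The argument is Hegerfeldt's \cite{He}. Take $t_l\to\infty$ and unit vectors $\psi_l$ supported in $\{\rho\ge\eta t_l\}$. The measures
\[h\mapsto\langle h(t_lD)Q_{t_l}f_\pm,\psi_l\rangle/\nu(t_l)\]
have mass at most $1$ and are supported in $\pm[0,\infty)$. Let $\mu_\pm$ be weak limits. If $h$ is a Schwartz function and $\hat h$ is supported near $0$, finite propagation speed and \eqref{tail} give $\langle t_lD\,h(t_lD)f_\pm,\psi_l\rangle=O(t_l^{-2\eps_1})$. So the Fourier transform of $(1+\lambda^2)\mu_\pm$ vanishes near $0$. It is the boundary value of a function holomorphic in a half-plane, hence $\mu_\pm=0$. This proves \eqref{heg}.

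Let $\alpha_t=Q_t^4f/\nu(t)$, a form of pure degree. Both $\alpha_t$ and $tD\alpha_t$ are bounded in $L^2$, and by \eqref{heg} they tend to zero on each set $\{\rho\ge\eta t\}$. Let $\chi_t=\chi(\rho/t)$, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Use \eqref{apriori2} with $p=2$, $k=0$ and some $\gamma\in(0,1)$ outside the $\Sigma_i$, taking for $\Lambda$ a projection on $\mathcal K$. With $u_t=\Lambda(\chi_t\alpha_t)$ we get
\[\|(t/\rho)^\gamma(\chi_t\alpha_t-u_t)\|_2\le C\|(\rho/t)^{1-\gamma}\,tD(\chi_t\alpha_t)\|_2\to0 .\]
Hence $\|\alpha_t-\chi_tu_t\|_2\to0$ and $\|tD(\chi_tu_t)\|_2\le C\|u_t\|_{L^2(A_t)}\to0$. But $\alpha_t=tD\alpha_t'$ with $\alpha'_t=\Phi_tQ_t^3f/\nu(t)$ bounded. Therefore
\[\|\alpha_t\|_2^2=\langle\alpha_t',tD(\chi_tu_t)\rangle+o(1)\to0,\]
that is, $\|Q_t^4f\|_2=o(\|Q_tf\|_2+t^{-\eps_1})$.

Let $\mu_f$ be the spectral measure of $f$ for $D$. For $l=1$ and $l=4$, uniformly in $\tau\geq1$,
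\[\int_0^\infty\min(t,\tau)^{\eps_1}\|Q_t^lf\|_2^2\frac{dt}t\asymp\int\min(|\lambda|^{-1},\tau)^{\eps_1}d\mu_f(\lambda).\]
By the previous estimate and absorption, these quantities stay bounded as $\tau\to\infty$. Take a Schwartz function $h$ with $h(0)=1$ and $\hat h$ compactly supported. Then $\|h(tD)f\|_2\le Ct^{-\eps_1/2}$, and $h(tD)f$ is supported in $\{\rho\le Ct\}$. By Step 3, the $L^2$ norm of $u$ on this set is $O(t^{\eps_1/4})$. Since $Du=0$,
\[\langle f,u\rangle=\langle h(tD)f,u\rangle\to0 .\]
Thus $\HH^p(M)=\HH^2(M)\subset L^{p'}$ for $2<p<p_0$, and $p_*\ge p_0$. \qed

The last assertion of Theorem \ref{t:res} is easier. If $k^2\RR(k)$ is uniformly bounded on $L^{p_0}$, Step 1 transfers this bound to the fibres. By induction $p_\partial\ge p_0$, so $\Pi$ has finite rank. The operators $k^2\RR(k)$ fix $\HH^{p_0}$ and converge weakly to $\Pi$. Hence $\HH^{p_0}=\HH^2\subset L^{p_0'}$, and $p_*\ge p_0$.

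\subsection{Proof of Theorem \ref{t:formula}}
Part (c) was proved above, and we prove (a) and (b) by induction on the depth.

For (a), we include in the induction that the lower bound for $p_*$ is uniform in compact families. Then $p_\partial>2$. The hypothesis says that $0\notin\Sigma_i$, so \eqref{apriori} holds with $p=2$ and $k=\gamma=0$, and it persists for nearby metrics. Thus closed and coclosed forms in $\rho^\eps L^2$ lie in $\rho^{-\eps}L^2$. For $p$ close to $2$ we have $L^p\subset\rho^\eps L^2$ and $\rho^{-\eps}L^2\subset L^{p'}$, so $p_*>2$.

For (b), Theorem \ref{t:riesz} and (c) give $p_*\le\min(p_{\rm sp},p_{\rm top})$. Conversely, let $2<p<\min(p_{\rm sp},p_{\rm top})$. By induction $p<p_\partial$. There are no roots in $(0,m_i\theta]$, so the argument of Step 3 and the assumption $p_*>2$ give $\HH^p=\HH^2$. Choose closed forms $\tau_\nu\in L^2\cap L^{p'}$ representing a basis of the reduced cohomology, and put $\Lambda\alpha=(\int\alpha\wedge\tau_\nu)_\nu$. This map is injective on $\HH^2$ by Poincar\'e duality, and it vanishes on the range of $P_d$. For $F\in C_c^\infty$, apply \eqref{apriori2} with $k=\gamma'=0$, $\alpha=P_dF$ and $\beta=\alpha-F$. It shows that $P_d$ is bounded on $L^p$. So is its conjugate by the Hodge star, and hence so is $\Pi$. Therefore $\HH^2\subset L^{p'}$ and $p\le p_*$. \qed

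\section{Examples}\label{s:ex}

\subsection{Proof of Corollary \ref{c:hilb}}
The Nakajima metric is QALE \cite{Ca}; its QFB structure is described in \cite{KR2,DR}. The fibres are products of smaller reduced Hilbert schemes, with $\kappa_y$ locally constant. Each cone, of $M$ or of a fibre, is a finite quotient of the complement in a Euclidean space $\rr^m$, $m\in4\mathbb N$, of finitely many subspaces of codimension at least $4$. This complement is simply connected, so $E_i$ lifts to a trivial Hermitian flat bundle.

The removed subspaces have zero capacity, so locally $L^2$ closed and coclosed forms extend smoothly across them. It follows that $H^q(S_i;E_i)=0$ for $0<q<m-1$, and Theorem \ref{t:formula}(a) gives $p_*>2$. It also follows that a homogeneous solution with root $\sigma>0$ is a polynomial form. So $\sigma\ge m/2$ and $p_{\rm sp}=\infty$.

Kottke and Rochon \cite{KR2} proved the Vafa--Witten conjecture for ${\rm Hilb}_0^N(\mathbb C^2)$: its reduced $L^2$ cohomology is naturally isomorphic to the image of $H_c^*$ in $H^*$. So every class has a compactly supported representative. By the K\"unneth formula the same holds on the fibres. Thus $p_{\rm top}=\infty$, and $p_*=\infty$. \qed

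\subsection{Proof of Proposition \ref{p:counter}}
Let $M=\rr_s\times\mathbb T^2$ with $g=ds^2+f(s)^2(d\vartheta_1^2+d\vartheta_2^2)$, where $f>0$ is smooth, $f=1$ for $s\le0$, and $f=s$ for $s\ge2$. It has one cylindrical end and one conic end, and its fibres are closed.

Let $u\in\HH^p(M)$ be a single Fourier mode. If the mode is zero, then $u$ is parallel on the cylinder, so it vanishes there and hence everywhere. If the mode is $l\ne0$, Cartan's formula gives $u=-\ii\,d\iota_Vu$ with $V=|l|^{-2}l\cdot\partial_\vartheta$, and $|V|\le C\rho$. Integration by parts against a cutoff gives $\|u\|_{L^2(\rho\le R)}\le C\|u\|_{L^2(A_R)}$, with $C$ independent of $l$. Unless $u=0$, iteration shows that $\|u\|_{L^2(\rho\le R)}$ grows at least like a fixed power $R^\eps$. By H\"older's inequality this is impossible when $3\theta<\eps$. So $\HH^p(M)=0$ for $p$ near $2$, and $p_*>2$.

Now consider the forms $a(s)\,d\vartheta_1+b(s)\,ds\wedge d\vartheta_1$. Their squared $L^2$ norm is a multiple of $\int(|a|^2+|b|^2)\,ds$, and $D$ acts on them by $(a,b)\mapsto(-b',a')$. So $T$ acts by the Hilbert transform, while the $L^p$ norm carries the weight $f^{2-p}$. For $p\ne2$, the weighted measures of $(-R,0)$ and $(0,R)$ are not comparable as $R\to\infty$. The weight is therefore not in $A_p$, and the Hilbert transform is unbounded by the theorem of Hunt, Muckenhoupt and Wheeden \cite{HMW}. \qed

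\end{document}
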